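\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Q}{\mathbf Q}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ai}{\operatorname{Ai}}

\title{Unimodal arrays and the Airy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A unimodal array is a pile of unit cubes over $\Z^2$ whose height decreases away from a peak in both coordinate directions. We prove that the number of unimodal arrays with $n$ cubes is
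$$\exp\left(3\zeta(3)^{\frac13}n^{\frac23}-(C+o(1))n^{\frac19}\right),$$
where $C>0$ is an explicit multiple of the exponential rate at which one Airy process stays above an independent copy. A unimodal sequence behaves like a pair of independent partitions up to a factor $\frac12$. In contrast, the interaction between the four corners of an array changes the count by a stretched exponential factor, governed by the Kardar--Parisi--Zhang exponents. The proof uses a Boltzmann model without a product formula. Its main step identifies the persistence exponent with the spectral edge of operators on a fermionic Fock space. We also obtain the limit shape.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A \emph{unimodal sequence} of size $n$, with its peak marked, can be viewed as a function $h:\Z\to\N_0$ with sum $n$ that decreases weakly as one moves away from $0$. Let $u(n)$ be the number of these, and let $P(q):=\prod_{k\ge1}(1-q^k)^{-1}$ be the generating function for partitions. Then (see \cite[\S2.5]{St1})
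\begin{equation}\label{E:U}
U(q):=\sum_{n\ge0}u(n)q^n=P(q)^2\sum_{k\ge0}(-1)^kq^{\frac{k(k+1)}2}.
\end{equation}
The second factor tends to $\frac12$ as $q\to1^-$, and the coefficients behave accordingly.

\begin{theorem}[Auluck \cite{Au}, Wright \cite{W2}; see Table 1 of \cite{BM}]\label{T:old}
As $n\to\infty$,
$$
u(n)\sim\frac{e^{2\pi\sqrt{\frac n3}}}{8\cdot3^{\frac34}n^{\frac54}}\sim\frac12\,[q^n]P(q)^2 .
$$
\end{theorem}

So the two sides of a unimodal sequence interact only weakly. Bridges \cite{B} found the limit shape. Bridges and Bringmann \cite{BB} found the limiting laws of the peak, the large parts and the small parts, and He and Liu \cite{HL} recently did the same for odd parts. The method of \cite{BB} is to condition on the peak. This turns $U(q)$ into a product, to which the Boltzmann model of Fristedt \cite{F} applies. Bridges and Bringmann proposed that Boltzmann models should be useful for other generating functions that are not products.

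One origin of the subject is the work of Temperley \cite{T}, for whom such a sequence was a tooth on the surface of a two-dimensional crystal. He also discussed teeth on three-dimensional crystals, and argued that their entropy has order $n^{\frac23}$. In this paper we treat the three-dimensional version of the objects above.

A \emph{unimodal array} of size $n$ is a function $h:\Z^2\to\N_0$ with $|h|:=\sum_{x,y}h(x,y)=n$, such that every row $h(\cdot,y)$ and every column $h(x,\cdot)$ decreases weakly as one moves away from $0$. We call $h(0,0)$ the \emph{peak} and the four half-axes the \emph{ridges}. Let $u_2(n)$ be the number of unimodal arrays of size $n$, and set
$$
U_2(q):=\sum_{n\ge0}u_2(n)q^n=1+q+5q^2+15q^3+43q^4+\cdots .
$$

\noindent{\bf Example.} The following array has size $16$. Its peak is in boldface.
$$
\begin{matrix}0&1&1&0\\1&2&{\bf 4}&2\\0&1&3&1\end{matrix}
$$

Each quadrant of an array is a plane partition. Plane partitions have MacMahon's generating function $M(q):=\prod_{k\ge1}(1-q^k)^{-k}$, and the method of Wright \cite{W1} gives
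$$
\log\left([q^n]M(q)^4\right)=3\zeta(3)^{\frac13}n^{\frac23}+O(\log n).
$$
Theorem \ref{T:old} suggests that $u_2(n)$ should agree with $[q^n]M(q)^4$ up to a power of $n$. This is false. The quadrants now meet along whole ridges, and conditioning on the ridges does not leave a product.

To describe the cost of a ridge, let $\A$ and $\A'$ be independent copies of the stationary Airy process (the Airy$_2$ process) of Pr\"ahofer and Spohn \cite{PS}. The variable $\A(0)$ has the GUE Tracy--Widom distribution \cite{TW}.

\begin{theorem}\label{T:kappa}
The limit
$$
\kappa:=-\lim_{T\to\infty}\frac1T\log\PP\left(\A(\tau)\ge\A'(\tau)\ \text{for all }0\le\tau\le T\right)
$$
exists, and $0<\kappa\le-\EE\A(0)=1.771\ldots$.
\end{theorem}

Throughout the paper we set
$$
B:=\int_0^1(x(1-x))^{-\frac23}dx=\frac{\Gamma(\frac13)^2}{\Gamma(\frac23)} .
$$
Our main result is the following.

\begin{theorem}\label{T:main}
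As $n\to\infty$,
$$
\log u_2(n)=3\zeta(3)^{\frac13}n^{\frac23}-(4\kappa B+o(1))\left(\frac n{8\zeta(3)}\right)^{\frac19}.
$$
\end{theorem}

We deduce it from the corresponding statement for the generating function.

\begin{theorem}\label{T:gf}
Let $q=e^{-\frac1L}$. As $L\to\infty$,
$$
U_2(q)=M(q)^4\exp\left(-(4\kappa B+o(1))L^{\frac13}\right).
$$
\end{theorem}

\begin{remark}
The first row of a random plane partition has length of order $L$ and fluctuations of order $L^{\frac13}$, and it decorrelates over distances of order $L^{\frac23}$ \cite{FS}. On the time scale of the Airy process the whole row has length $BL^{\frac13}$. Each of the four ridges forces one such row to stay above another.
\end{remark}

The lower bound in Theorem \ref{T:main} transfers to arrays every property of plane partitions that fails with small enough probability (see \eqref{E:transfer}). We give one application. Let $\mathbf P_n$ be the uniform measure on unimodal arrays of size $n$. Let $h_\infty$ be the limit shape of plane partitions, found by Cerf and Kenyon \cite{CK} and recalled in \eqref{E:shape}.

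\begin{corollary}\label{C:shape}
Let $L=(\frac n{8\zeta(3)})^{\frac13}$. For all real $x,y\ne0$ and $\varepsilon>0$ there is $c>0$ such that, for large $n$,
$$
\mathbf P_n\left(\left|\frac{h(\lfloor xL\rfloor,\lfloor yL\rfloor)}L-h_\infty(|x|,|y|)\right|>\varepsilon\right)\le e^{-cn^{\frac13}}.
$$
\end{corollary}

We know of no earlier asymptotic result for $u_2(n)$. The leading term in Theorem \ref{T:main} is not hard to obtain, and the content of the theorem is the second term. For another family of piles with no known product formula, the square-ice analogue of plane partitions, the asymptotic formula in \cite{GGS} is a conjecture based on numerical evidence.

The closest earlier work is that of Ferrari and Spohn \cite{FS}. Building on Okounkov and Reshetikhin \cite{OR}, they proved that a bounded window of the first row converges to the Airy process in finite-dimensional distributions. The persistence of Airy processes relative to a fixed level was studied by Ferrari and Frings \cite{FF}. For the Airy$_1$ process, Ferrari and Liu \cite{FL} obtained the existence of the exponent from a correlation inequality, and we use the same idea for the existence of $\kappa$.

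Such arguments lead to the lower bound in Theorem \ref{T:gf}. The matching upper bound is the main difficulty. It concerns an event that involves about $L^{\frac13}$ windows at once, about which convergence in distribution says nothing, and correlations between windows decay only polynomially. We bound the probability by a product of operator norms, and we bound these norms by the norm of a limiting operator on a Fock space. We then prove that this norm is already detected by the vacuum vector, which allows us to express it through $\kappa$.

Section \ref{S:prelim} collects the known facts that we use. In Section \ref{S:Boltzmann} we diagonalize the transfer operators of the Boltzmann model for plane partitions and find their scaling limit, uniformly along the first row. In Section \ref{S:kappa} we prove the spectral formula for $\kappa$. Section \ref{S:proofs} contains the proofs of the main results, and Section \ref{S:open} lists some open problems.

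\section{Preliminaries}\label{S:prelim}

\subsection{Notation}
We always write $q=e^{-\frac1L}$ with $L$ large. The set of partitions is $\mathcal P$, and $\mu\prec\lambda$ means $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. The Schur functions and power sums are $s_\lambda$ and $p_k$. All Hilbert spaces are real. We use the classical estimates
\begin{equation}\label{E:MP}
\log M(q)=\zeta(3)L^2+O(\log L),\qquad \log P\big(q^{\frac12}\big)=O(L).
\end{equation}

\subsection{Plane partitions and correlation inequalities}
The Boltzmann model on plane partitions $\pi=(\pi_{i,j})_{i,j\ge1}$ is $\Q(\pi):=q^{|\pi|}/M(q)$. We also write $\Q$ for the law of several independent copies. For $t\ge0$ we denote the entries of the first row and the first column by
$$
a_t:=\pi_{1,t+1},\qquad b_t:=\pi_{t+1,1}.
$$
There is a continuous function $h_\infty$ on $(0,\infty)^2$ such that (see \cite{CK,OR} and \cite[\S\S1, 3]{FS})
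\begin{equation}\label{E:shape}
L^{-1}\pi_{\lfloor xL\rfloor,\lfloor yL\rfloor}\to h_\infty(x,y)\qquad\text{in $\Q$-probability.}
\end{equation}

We need the following form of the Robinson--Schensted--Knuth correspondence \cite[Chapter 7]{St2}.

\begin{lemma}\label{L:RSK}
There is a bijection between plane partitions $\pi$ and finitely supported matrices $w=(w_{i,j})_{i,j\ge1}$ over $\N_0$, such that $|\pi|=\sum_{i,j}(i+j-1)w_{i,j}$ and all $a_t$ and $b_t$ are nondecreasing functions of $w$.
\end{lemma}

Here $w$ is read from its far corner. The diagonal $(\pi_{i,i+t})_{i\ge1}$ is the shape assigned to the columns $j>t$ of $w$, and $(\pi_{i+t,i})_{i\ge1}$ is the shape assigned to the rows $i>t$. By Schensted's theorem, $a_t$ and $b_t$ are maximal sums of $w$ along monotone paths.

Under $\Q$ the $w_{i,j}$ are independent and geometric. Hence Harris's inequality applies to events that are monotone in the $a_t$ and $b_t$. Moreover, by the symmetry of three-dimensional diagrams,
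\begin{equation}\label{E:height}
\Q(a_0>t)=\Q(a_t>0)\le\sum_{i\ge1,\ j>t}q^{i+j-1}=\frac{q^{t+1}}{(1-q)^2}.
\end{equation}

Plane partitions form a distributive lattice, and $|\pi\vee\pi'|+|\pi\wedge\pi'|=|\pi|+|\pi'|$. So the four functions theorem \cite{AD} gives, for all $f,g:\N_0\to[-\infty,\infty]$,
\begin{equation}\label{E:AD}
\Q(a\le f)\,\Q(a\le g)\le\Q(a\le f\wedge g)\,\Q(a\le f\vee g).
\end{equation}
The same inequality holds for the events $a\ge f$.

\subsection{The Airy process}\label{S:Airy}
The process $\A$ is stationary and has continuous paths. The law of $\A(0)$ is continuous, has full support, and satisfies $\PP(|\A(0)|>y)=O(e^{-cy^{3/2}})$ for some $c>0$ \cite{TW}. We use the Brownian Gibbs property of Corwin and Hammond \cite{CH}. It says that $\mathcal L(\tau):=\A(\tau)-\tau^2$ is the top curve of an ordered family of random curves with the following property. Given the lower curves, and given $\mathcal L$ outside a bounded open interval, $\mathcal L$ on that interval is a Brownian bridge with variance $2$ per unit time, conditioned to stay above the second curve.

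For $\gamma>0$ the Airy function satisfies
\begin{equation}\label{E:Ai}
e^{\gamma y}\Ai(y)=\frac1{2\pi}\int_\R e^{\frac{(\gamma+i\theta)^3}3-i\theta y}d\theta,
\qquad
\int_\R e^{\gamma y}\Ai(y)\Ai(y+d)\,dy=\frac{e^{\frac{\gamma^3}{12}-\frac{\gamma d}2-\frac{d^2}{4\gamma}}}{\sqrt{4\pi\gamma}} .
\end{equation}
The second formula follows from the first by Parseval's identity.

\subsection{Fock spaces}
Let $\mathfrak h=\mathfrak h_+\oplus\mathfrak h_-$ be a Hilbert space. The antisymmetric Fock space $\bigoplus_j\Lambda^j\mathfrak h$ has a vacuum vector $\Omega$, and creation and annihilation operators $c^*(f)$ and $c(f)$. Set
$$
\psi(f):=c(f_+)+c^*(f_-),\qquad n(f):=\psi^*(f)\psi(f).
$$
The $\psi(f)$ satisfy the canonical anticommutation relations, and $\|\psi(f)\|=\|c(f)\|=\|f\|$. As $f$ runs over an orthonormal family, the $n(f)$ are commuting projections. They preserve the \emph{neutral subspace} $\bigoplus_j\Lambda^j\mathfrak h_+\otimes\Lambda^j\mathfrak h_-$.

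A contraction $C$ between two such spaces that respects the splittings induces a contraction $\Lambda(C):=\bigoplus_j\Lambda^jC$. The map $C\mapsto\Lambda(C)$ is strongly continuous. If $C$ is an isometry, then $\Lambda(C)$ intertwines $\psi(f)$ with $\psi(Cf)$, and $\psi^*(f)$ with $\psi^*(Cf)$.

We use two examples, both split according to the sign of the variable.

In the first, $\mathfrak h=\ell^2(\Z+\frac12)$ with basis $(e_k)$. The neutral subspace is identified with $\ell^2(\mathcal P)$ as in \cite[Appendix A]{O}. The vacuum is the empty partition, and $n(e_k)$ is the indicator that $k$ is one of the \emph{particles} $\lambda_i-i+\frac12$. If $H_0$ denotes multiplication by $|\lambda|$, then $e^{-\tau H_0}=\Lambda(e^{-\tau|k|})$.

In the second, $\mathfrak h=L^2(\R,d\xi)$. We write $\F=\bigoplus_j\F^{(j)}$ for the neutral subspace, where $\F^{(j)}:=\Lambda^j\mathfrak h_+\otimes\Lambda^j\mathfrak h_-$. We define $H\ge0$ on $\F$ by $e^{-\tau H}=\Lambda(e^{-\tau|\xi|})$, and we let $E_R$ be the spectral projection of $H$ for $[0,R]$.

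On a tensor square we write $\Omega$ for $\Omega\otimes\Omega$ and $H$ for $H\otimes1+1\otimes H$, and similarly for $H_0$.

\section{The Boltzmann model for plane partitions}\label{S:Boltzmann}

\subsection{Transfer operators}
Let $\lambda^t:=(\pi_{i,i+t})_{i\ge1}$ for $t\ge0$, so that $a_t=\lambda^t_1$. Set
$$
x_t:=q^{\frac t2},\qquad X_t:=(x_{t+1},qx_{t+1},q^2x_{t+1},\dots),\qquad Z_t:=\sum_\lambda s_\lambda(X_t)^2,
$$
$$
\omega_t(\lambda):=Z_t^{-\frac12}s_\lambda(X_t),\qquad
K_t(\lambda,\mu):=\left(\frac{Z_{t+1}}{Z_t}\right)^{\frac12}x_{t+1}^{|\lambda|-|\mu|}q^{\frac{|\mu|}2}\one_{\mu\prec\lambda}.
$$
Okounkov and Reshetikhin \cite{OR} showed that the diagonals form a Schur process. Given $\lambda^0$, the parts of $\pi$ above and below the main diagonal are independent, and have the same law up to transposition. The sequence $(\lambda^t)_{t\ge0}$ is a Markov chain with marginals $\omega_t^2$ and transition probabilities
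$$
\Q\left(\lambda^{t+1}=\mu\mid\lambda^t=\lambda\right)
=\one_{\mu\prec\lambda}\,q^{(t+\frac12)(|\lambda|-|\mu|)}\frac{s_\mu(q^{t+\frac32},q^{t+\frac52},\dots)}{s_\lambda(q^{t+\frac12},q^{t+\frac32},\dots)}
=\frac{K_t(\lambda,\mu)\omega_{t+1}(\mu)}{\omega_t(\lambda)}.
$$
Thus $(\lambda^t,\dots,\lambda^{t'})$ has the law
\begin{equation}\label{E:chain}
\omega_t(\lambda^t)K_t(\lambda^t,\lambda^{t+1})\cdots K_{t'-1}(\lambda^{t'-1},\lambda^{t'})\,\omega_{t'}(\lambda^{t'}).
\end{equation}

Define real numbers $J_j(t)$ by
\begin{equation}\label{E:G}
G_t(z):=\sum_{j\in\Z}J_j(t)z^j:=\exp\left(\sum_{k\ge1}\frac{x_t^k\,(z^k-z^{-k})}{2k\sinh(\frac k{2L})}\right).
\end{equation}
Since $|G_t|=1$ on the unit circle, the vectors $v_{t,\ell}:=\sum_kJ_{\ell-k}(t)e_k$, for $\ell\in\Z+\frac12$, are orthonormal.

The next lemma shows that all $K_t$ become the same operator after a change of basis. The analogous structure for Plancherel measure is well known \cite{BO,PS}.

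\begin{lemma}\label{L:diag}
There are orthogonal operators $V_t$ on $\ell^2(\mathcal P)$ with
$$
V_t\Omega=\omega_t,\qquad K_t=V_t\,q^{\frac{H_0}2}\,V_{t+1}^*,\qquad V_t^*n(e_\ell)V_t=n(v_{t,\ell}).
$$
In particular, $\|K_t\|=1$.
\end{lemma}

\begin{proof}
We use the standard operators $\alpha_k$ of \cite[Appendix A]{O}. They satisfy $\alpha_k^*=\alpha_{-k}$, $[\alpha_k,\alpha_{-l}]=k\delta_{k,l}$ and $[\alpha_{-k},\psi^*(e_\ell)]=\psi^*(e_{\ell+k})$. Let $\Gamma_\pm(X):=\exp(\sum_{k\ge1}p_k(X)\alpha_{\pm k}/k)$. The operator $\Gamma_-(X)$ has matrix entries $s_{\lambda/\mu}(X)$. Since $\sum_kp_k(X_t)^2/k=\log Z_t$ is finite, the Weyl operator
$$
V_t:=\exp\left(\sum_{k\ge1}\frac{p_k(X_t)}k(\alpha_{-k}-\alpha_k)\right)=Z_t^{-\frac12}\Gamma_-(X_t)\Gamma_+(X_t)^{-1}
$$
is orthogonal, and it maps $\Omega$ to $\omega_t$. We have $p_k(X_t)=x_t^k/(2\sinh\frac k{2L})$. Hence $V_t\psi^*(e_k)V_t^*=\sum_jJ_j(t)\psi^*(e_{k+j})$, which gives the third identity.

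For the second, note that $K_t=(Z_{t+1}/Z_t)^{\frac12}\Gamma_-(x_{t+1})q^{\frac{H_0}2}$ and $q^{\frac{H_0}2}\Gamma_\pm(X)=\Gamma_\pm(q^{\mp\frac12}X)q^{\frac{H_0}2}$. Therefore
$$
K_tV_{t+1}=Z_t^{-\frac12}\,\Gamma_-(x_{t+1})\,\Gamma_-\big(q^{\frac12}X_{t+1}\big)\,\Gamma_+\big(q^{-\frac12}X_{t+1}\big)^{-1}q^{\frac{H_0}2}=V_tq^{\frac{H_0}2},
$$
because both $(x_{t+1},q^{\frac12}X_{t+1})$ and $q^{-\frac12}X_{t+1}$ equal $X_t$.
\end{proof}

By Wick's formula, the particles of $\lambda^t$ form a determinantal process with the symmetric kernel $\sum_{k<0}J_{\ell-k}(t)J_{\ell'-k}(t)$. So the number of particles above a given level is distributed as a sum of independent Bernoulli variables \cite{HKPV}.

\subsection{The scaling limit of the transfer operators}
For real $t>0$ define the centering, the scale and the Airy time by
\begin{equation}\label{E:scales}
m_t:=-2L\log(1-x_t),\qquad \sigma_t:=\left(\frac{Lx_t}{(1-x_t)^2}\right)^{\frac13},\qquad
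\tau_t:=\int_0^t\frac{\sigma_r}{2L}dr=L^{\frac13}\int_{x_t}^1\frac{dx}{(x(1-x))^{\frac23}} .
\end{equation}
Note that $\sigma_t$ decreases in $t$ and that $\tau_\infty=BL^{\frac13}$.

We call a sequence of pairs $(L,t)$ \emph{admissible} if $Lx_t(1-x_t)\to\infty$. Along such a sequence, $\sigma_t(1-x_t)\to\infty$ and $L/\sigma_t\to\infty$. Also,
$$
\frac{d}{dt}m_t=-\frac{x_t}{1-x_t}=o(\sigma_t).
$$
The logarithmic derivatives of $x_t$ and $1-x_t$ are $O(\frac1{L(1-x_t)})$. So if $t'=t+O(L/\sigma_t)$, then $x_{t'}\sim x_t$, $1-x_{t'}\sim1-x_t$ and $\sigma_{t'}\sim\sigma_t$, and $(L,t')$ is admissible too.

In this subsection we fix an admissible sequence, together with numbers $m=m_t+o(\sigma_t)$ and $\sigma\sim\sigma_t$.

\begin{lemma}\label{L:J}
Uniformly in $j\in\Z$, with $y:=\frac{j-m}\sigma$, we have $\sigma J_j(t)=\Ai(y)+o(e^{-y})$.
\end{lemma}

\begin{proof}
Write $x=x_t$ and $z=1+i\theta$. Cauchy's formula on the circle of radius $e^{1/\sigma}$ gives
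$$
e^y\sigma J_j(t)=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}G_t\big(e^{\frac z\sigma}\big)e^{-\frac{mz}\sigma}e^{-i\theta y}d\theta .
$$
By \eqref{E:Ai}, it suffices to show that $G_t(e^{z/\sigma})e^{-mz/\sigma}$ tends to $e^{z^3/3}$ for each $\theta$, and that it is $O(\frac1{1+\theta^2})$ on the range of integration.

In \eqref{E:G} we insert $1/\sinh(\frac k{2L})=\frac{2L}k+O(\frac kL)$ and $\sinh w=w+\frac{w^3}6+O(|w|^5e^{|w|})$. For fixed $z$, since $\sigma(1-x)\to\infty$, we get
$$
\log G_t\big(e^{\frac z\sigma}\big)=\frac{m_tz}\sigma+\frac{\sigma_t^3z^3}{3\sigma^3}+O\left(\frac1{\sigma^2(1-x)^2}+\frac{\sigma^2}{L^2}\right).
$$
This proves the convergence. Next, $\sinh(\frac k\sigma)/\sinh(\frac k{2L})\ge\frac{2L}\sigma$ once $\sigma\le L$. Hence, for $|\theta|\le\pi\sigma$,
$$
\frac{|G_t(e^{z/\sigma})|}{G_t(e^{1/\sigma})}\le\exp\left(-\frac{2L}\sigma\sum_{k\ge1}\frac{x^k}k\left(1-\cos\frac{k\theta}\sigma\right)\right)
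=\left(1+\frac{4\sigma_t^3}{L}\sin^2\frac\theta{2\sigma}\right)^{-\frac L\sigma}.
$$
By Bernoulli's inequality this is $O(\frac1{1+\theta^2})$.
\end{proof}

We now embed $\ell^2(\mathcal P)$ into $\F$. The intervals $I_k:=\{\xi:\ \xi k>0,\ |k|-1<\sigma|\xi|\le|k|\}$, for $k\in\Z+\frac12$, partition $\R\setminus\{0\}$. Let $\iota_1e_k:=|I_k|^{-\frac12}\one_{I_k}$ and $\iota:=\Lambda(\iota_1)$. For $\tau>0$ we have
\begin{equation}\label{E:C}
\iota\, e^{-\frac{\tau H_0}\sigma}=e^{-\tau H}C_\tau,
\end{equation}
where $C_\tau$ is induced by the map $e_k\mapsto e^{\tau(|\xi|-|k|/\sigma)}\iota_1e_k$. This map is a contraction, so $C_\tau$ is a contraction. If $\tau$ stays bounded, then $\iota\iota^*$, $C_\tau\iota^*$ and $\iota C_\tau^*$ tend strongly to the identity.

For $u\in\R$, let $N_u(\lambda)$ be the number of particles $\ell$ of $\lambda$ with $\ell+\frac12>m+\sigma u$. Thus $N_u=0$ if and only if $\lambda_1\le m+\sigma u$. By Lemma \ref{L:diag}, for bounded $g$,
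\begin{equation}\label{E:Ntilde}
V_t^*g(N_u)V_t=\iota^*g(\widetilde N_u)\iota,\qquad\text{where}\quad\widetilde N_u:=\sum_{\ell+\frac12>m+\sigma u}n(\iota_1v_{t,\ell}).
\end{equation}
For $F\in L^2(\R^2)$ write $F_y:=F(y,\cdot)$, and set
$$
Y_j(F):=\int_{\R^j}\psi^*(F_{y_1})\cdots\psi^*(F_{y_j})\psi(F_{y_j})\cdots\psi(F_{y_1})\,dy_1\cdots dy_j .
$$
Then $\|Y_j(F)\|\le\|F\|^{2j}$, and $Y_j(F)$ is norm continuous in $F$. Finally, let $F^{u,R}(y,\xi):=\Ai(y-\xi)\one_{y>u}\one_{\xi\le R}$.

\begin{proposition}\label{P:limit}
Let $u\in\R$, $R>0$ and $j\ge0$. In operator norm,
\begin{equation}\label{E:factorial}
E_R\,\widetilde N_u(\widetilde N_u-1)\cdots(\widetilde N_u-j+1)\,E_R\to E_RY_j(F^{u,R})E_R .
\end{equation}
For bounded $g:\N_0\to\R$, the operators $g(\widetilde N_u)$ converge weakly to an operator $g_u$ on $\F$ that does not depend on the sequence. If $g^{[j]}$ is the $j$-th forward difference of $g$ at $0$, then in operator norm,
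\begin{equation}\label{E:gu}
E_Rg(\widetilde N_u)E_R\to E_Rg_uE_R=\sum_{j\ge0}\frac{g^{[j]}}{j!}E_RY_j(F^{u,R})E_R .
\end{equation}
\end{proposition}

\begin{proof}
By the anticommutation relations, the falling factorial in \eqref{E:factorial} is the sum of the operators $\psi^*(f_1)\cdots\psi^*(f_j)\psi(f_j)\cdots\psi(f_1)$, where each $f_i$ runs over the vectors $\iota_1v_{t,\ell}$ in \eqref{E:Ntilde}. If $f$ is supported in $(R,\infty)$, then $\psi(f)E_R=c(f)E_R=0$. So between two factors $E_R$ we may replace each $f_i$ by $f_i\one_{\xi\le R}$.

The left side of \eqref{E:factorial} is therefore $E_RY_j(F)E_R$. Here
$$
F(y,\xi):=\sigma^{\frac12}(\iota_1v_{t,\ell})(\xi)\one_{\xi\le R}\qquad\text{if }\ell-\tfrac12<m+\sigma y\le\ell+\tfrac12
$$
for some $\ell$ that occurs in \eqref{E:Ntilde}, and $F(y,\xi):=0$ otherwise. For $\xi\in I_k$, the nonzero values are $\sigma J_{\ell-k}(t)$, with an extra factor $\sqrt2$ if $k=\pm\frac12$. We have $\frac{\ell-k-m}\sigma=y-\xi+O(\frac1\sigma)$. By Lemma \ref{L:J}, $F\to F^{u,R}$ almost everywhere, and $F=O(e^{\xi-y}\one_{y>u-1}\one_{\xi\le R})$. Hence $F\to F^{u,R}$ in $L^2$, which proves \eqref{E:factorial}.

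Newton's series $g(N)=\sum_jg^{[j]}\binom Nj$ and the bound $|g^{[j]}|\le2^j\sup|g|$ now show that $E_Rg(\widetilde N_u)E_R$ converges in norm to the series in \eqref{E:gu}. Weak convergence follows, because the $g(\widetilde N_u)$ are uniformly bounded and $E_R\to1$ strongly as $R\to\infty$.
\end{proof}

\begin{corollary}\label{C:limit}
Let $g$ be bounded, let $\eta_L\to\eta>0$ and $\eta_L'\to\eta'>0$, and set
$$
S_L:=e^{-\frac{\eta_LH_0}\sigma}\,V_t^*g(N_u)V_t\,e^{-\frac{\eta_L'H_0}\sigma},\qquad S:=e^{-\eta H}g_ue^{-\eta'H}.
$$
Then $\iota S_L\iota^*\to S$ strongly, and $\limsup\|S_L\|\le\|S\|$. The same holds on the tensor square for finite linear combinations of products $g(N_u)\otimes g'(N_{u'})$, where the second factor may be conjugated by either $V_t$ or $V_{t+1}$.
\end{corollary}

\begin{proof}
By \eqref{E:C} and \eqref{E:Ntilde},
$$
S_L=C_{\eta_L}^*\left(e^{-\eta_LH}g(\widetilde N_u)e^{-\eta_L'H}\right)C_{\eta'_L}.
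$$
The middle factor tends to $S$ in norm, by \eqref{E:gu} and the bound $\|e^{-\eta H}(1-E_R)\|\le e^{-\eta R}$. Both claims follow from the properties of $C_\tau$. The proof for the tensor square is the same, since $m=m_{t+1}+o(\sigma_{t+1})$ and $\sigma\sim\sigma_{t+1}$.
\end{proof}

We write $D_u$ for $g_u$ when $g=\one_{\{0\}}$.

\subsection{Convergence of the first row}
Ferrari and Spohn \cite{FS} proved that the finite-dimensional distributions in the next proposition converge when $t/L$ is kept at a fixed positive value. We need convergence of paths, and we need it along the whole row.

\begin{proposition}\label{P:Airy}
Let $(L,t)$ be admissible and $T>0$. Consider the process that takes the value $(a_r-m_r)/\sigma_t$ at time $\tau_r-\tau_t$, for integers $r\ge t$, and is linear in between. It converges in law to $\A$ in $C[0,T]$.
\end{proposition}

\begin{proof}
Let $\sigma=\sigma_t$, and let $r_1<\dots<r_k$ be such that $\tau_{r_i}-\tau_t$ tend to distinct limits $\eta_i$. Then $(r_{i+1}-r_i)\frac\sigma{2L}\to\eta_{i+1}-\eta_i$. By \eqref{E:chain}, Lemma \ref{L:diag} and Corollary \ref{C:limit},
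\begin{equation}\label{E:fdd}
\Q\left(a_{r_i}\le m_{r_i}+\sigma u_i\ \text{for all }i\right)\to\left\langle\Omega,D_{u_1}e^{-(\eta_2-\eta_1)H}D_{u_2}\cdots e^{-(\eta_k-\eta_{k-1})H}D_{u_k}\Omega\right\rangle .
\end{equation}
The limit does not depend on the sequence. By \cite{FS}, it therefore equals $\PP(\A(\eta_i)\le u_i\text{ for all }i)$.

It remains to prove tightness. Let $t'$ be the least integer with $\tau_{t'}\ge\tau_t+T$, and let $\lambda^-$ denote $\lambda$ without its first part. Dropping the condition $\mu_1\ge\lambda_2$ gives
$$
K_{r-1}(\lambda,\mu)\le\one_{\lambda_1\ge\mu_1}\,x_r^{\lambda_1-\mu_1}q^{\frac{\mu_1}2}K_{r-1}(\lambda^-,\mu^-).
$$
We insert this into \eqref{E:chain} and sum over all parts except the first ones. Since $\|K_{r-1}\|=1$ and $q^{m_r/2}=1-x_r$, we obtain, for integers $\alpha_t\ge\dots\ge\alpha_{t'}\ge0$,
\begin{equation}\label{E:dominate}
\Q\left(a_r=\alpha_r,\ t\le r\le t'\right)\le\sqrt{\Q(a_t=\alpha_t)\,\Q(a_{t'}=\alpha_{t'})}\prod_{r=t+1}^{t'}(1-x_r)x_r^{\alpha_{r-1}-\alpha_r}q^{\frac{\alpha_r-m_r}2}.
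\end{equation}

Let $\gamma_r$ be independent variables with $\PP(\gamma_r=j)=(1-x_r)x_r^j$. Set
$$
W_r:=\frac1\sigma\bigg(m_t-m_r-\sum_{t<j\le r}\gamma_j\bigg),\qquad A_r:=\frac{(a_r-m_r)-(a_t-m_t)}\sigma .
$$
In \eqref{E:dominate} we fix the increments of $\alpha$ and sum over $\alpha_t$. By Cauchy--Schwarz, the square roots sum to at most $1$. Since $(t'-t)\frac\sigma{2L}\to T$, we get, for any $D>0$ and any set $\mathcal O$ of paths,
\begin{equation}\label{E:tight}
\Q\left(a_t\ge m_t-D\sigma,\ A\in\mathcal O\right)\le\EE\left(e^{(T+1)(D+\max_r|W_r|)}\one_{W\in\mathcal O}\right).
\end{equation}

The mean of $\gamma_r$ is $\frac{x_r}{1-x_r}=-\frac d{dr}m_r$, which is monotone in $r$. Hence $|\EE W_r|\le\frac{x_t}{\sigma(1-x_t)}=o(1)$. The variance of $\gamma_r$ is $\sigma_r^3/L$. Since $\sigma(1-x_r)\to\infty$, for fixed real $\theta$ we have, uniformly in $r$,
$$
\log\EE e^{\theta(\gamma_r-\EE\gamma_r)/\sigma}=\left(\frac{\theta^2}2+o(1)\right)\frac\sigma L .
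$$
So $W$, indexed by the Airy time, converges to a Brownian motion. By Doob's inequality, every exponential moment of $\max_r|W_r|$ is bounded. Thus the right side of \eqref{E:tight} is $O_{D,T}(\PP(W\in\mathcal O)^{\frac12})$. By \eqref{E:fdd}, $\limsup\Q(|a_t-m_t|>D\sigma)$ tends to $0$ as $D\to\infty$. Tightness follows on taking for $\mathcal O$ the paths with a large modulus of continuity.
\end{proof}

\section{The persistence exponent}\label{S:kappa}

\subsection{Existence and continuity}
By Proposition \ref{P:Airy}, the correlation inequalities of Section \ref{S:prelim} pass to the Airy process. They hold first for finitely many times, and then on intervals by continuity of paths. Thus the events below that are increasing in $\A$ and decreasing in $\A'$ are positively correlated. Also, \eqref{E:AD} and its analogue hold for $\A$ when $f$ and $g$ are step functions.

The probabilities $\PP(\A\ge D\text{ on }[0,\varepsilon])$ and $\PP(\A\le-D\text{ on }[0,\varepsilon])$ are positive for small $\varepsilon$. Positive correlation then gives, for every $D$,
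\begin{equation}\label{E:rho}
\rho_D:=\min\left\{\PP(\A\ge D\text{ on }[0,1]),\ \PP(\A\le-D\text{ on }[0,1])\right\}>0 .
\end{equation}
For $\delta\in\R$, let $\Pi_\delta(T):=\PP(\A+\delta\ge\A'\text{ on }[0,T])$.

\begin{lemma}\label{L:kappa}
The limit $\kappa(\delta):=-\lim_{T\to\infty}\frac1T\log\Pi_\delta(T)$ exists and is finite. For $\eta>0$ we have $0\le\kappa(\delta)-\kappa(\delta+\eta)\le\eta$.
\end{lemma}

\begin{proof}
We have $\Pi_\delta(T+T')\ge\Pi_\delta(T)\Pi_\delta(T')$, and $\Pi_\delta(1)>0$ by \eqref{E:rho}. So the limit exists and is finite. It is clearly nonincreasing in $\delta$.

Let $\varphi$ equal $\eta$ on $[0,T]$, vanish outside $(-1,T+1)$, and be linear in between. Adding $\varphi$ to $\mathcal L$ keeps it above the second curve. So the Brownian Gibbs property and the Cameron--Martin formula give
$$
\Pi_\delta(T)\ge\EE\left(\one_{\A+\delta+\eta\ge\A'\text{ on }[0,T]}\ e^{-\frac\eta2(\mathcal L(0)-\mathcal L(-1)+\mathcal L(T)-\mathcal L(T+1))-\frac{\eta^2}2}\right).
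$$
Outside an event of probability $O(e^{-cT^{27/20}})$, the four values of $\A$ in the exponent are at most $T^{\frac9{10}}$ in absolute value. The exponent is then $-\eta T+o(T)$. Hence $\kappa(\delta)\le\kappa(\delta+\eta)+\eta$.
\end{proof}

In particular, $\kappa=\kappa(0)$ exists.

\subsection{The spectral formula}
Let $\G\subset\R$ be finite and let $\Delta>0$. Set $\Phi_\G(y,y'):=0$ if $y\le u<y'$ for some $u\in\G$, and $\Phi_\G(y,y'):=1$ otherwise. Then $\Phi_\G(y,y')\ge\one_{y\ge y'}$. Moreover, $\Phi_\G$ is a finite linear combination of products $\one_{y\le u}\one_{y'\le u'}$ with $u,u'\in\G\cup\{\infty\}$.

Let $\widehat\Phi_\G$ be the same combination of the operators $D_u\otimes D_{u'}$, where $D_\infty:=1$. It is a weak limit of projections, so $0\le\widehat\Phi_\G\le1$. On $\F\otimes\F$ define
$$
S_{\G,\Delta}:=e^{-\frac{\Delta H}2}\,\widehat\Phi_\G\,e^{-\frac{\Delta H}2}.
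$$
By \eqref{E:fdd},
\begin{equation}\label{E:sampled}
\Pi_{\G,\Delta}(N):=\PP\left(\Phi_\G(\A(i\Delta),\A'(i\Delta))=1\text{ for }0\le i<N\right)=\left\langle\Omega,S_{\G,\Delta}^N\Omega\right\rangle .
\end{equation}
The goal of this section is the following.

\begin{theorem}\label{T:spectral}
We have
$$
\kappa=\sup_{\G,\Delta}\left(-\frac1\Delta\log\|S_{\G,\Delta}\|\right)>0 .
$$
\end{theorem}

A priori, the norm of $S_{\G,\Delta}$ could exceed the growth rate of \eqref{E:sampled}. To exclude this we show that bounded functions of the discrete model are dense in the limit.

Take $t=L\in\N$, $m=m_t$ and $\sigma=\sigma_t$. The map $\mathcal I_Lf:=\iota V_t^*(\omega_tf)$ is an isometry from $L^2(\mathcal P,\omega_t^2)$ into $\F$. Fix a free ultrafilter on $\N$. Let $\mathcal B$ be the linear space of all weak limits, along this ultrafilter, of sequences $\mathcal I_Lf_L$ with $\sup_L\|f_L\|_\infty<\infty$.

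For $\tau>0$, set $\mathcal M_\tau f:=\omega_t^{-1}(K_tK_t^*)^j(\omega_tf)$, where $j:=\lfloor\tau L/\sigma\rfloor$. This is a Markov operator, since $K_tK_t^*$ corresponds to one step of the chain forward and one step back. By Lemma \ref{L:diag},
\begin{equation}\label{E:Markov}
(K_tK_t^*)^j=V_t\,e^{-\frac{(\tau+o(1))H_0}\sigma}V_t^* .
\end{equation}

\begin{proposition}\label{P:dense}
The space $\mathcal B$ is dense in $\F$.
\end{proposition}

\begin{proof}
Let $\mathcal T$ be the closure of $\mathcal B$. It contains $\Omega=\mathcal I_L1$.

We first find operators that preserve $\mathcal T$. The operators $\mathcal M_\tau$ and $\mathcal M_\tau g(N_u)\mathcal M_\tau$, with $g$ bounded, are self-adjoint and are uniformly bounded on $L^\infty$. After conjugation by $\mathcal I_L$ they converge strongly to $e^{-\tau H}$ and $e^{-\tau H}g_ue^{-\tau H}$, by \eqref{E:C}, \eqref{E:Markov} and Corollary \ref{C:limit}. Strongly convergent self-adjoint operators can be interchanged with weak limits, so both limits preserve $\mathcal B$.

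Letting $\tau\to0$, we see that $g_u$ preserves $\mathcal T$. Since the self-adjoint operator $e^{-H}$ preserves $\mathcal T$, so do the projections $E_R$. Now take $g(N)=\min\{N,r\}$. Then $0\le N-g(N)\le N(N-1)/r$, so \eqref{E:factorial} shows that $E_Rg_uE_R\to E_RY_1(F^{u,R})E_R$ in norm as $r\to\infty$. Hence this last operator preserves $\mathcal T$ as well.

We now prove $\F^{(j)}\subset\mathcal T$ by induction on $j$. Identify $\F^{(1)}$ with the square-integrable functions of $(\xi,\xi')$ on the quadrant $\xi'<0<\xi$. For $\beta\in\F^{(1)}$ and $w\in\F^{(j-1)}$, let $\beta\wedge w\in\F^{(j)}$ be the exterior product. It is continuous in each factor, and such products span a dense subspace of $\F^{(j)}$. Set
$$
\beta_u(\xi,\xi'):=\int_u^\infty\Ai(y-\xi)\Ai(y-\xi')\,dy .
$$
By Cauchy--Schwarz, $\beta_u=O_u(\sqrt{1+\xi})$ on the quadrant.

Let $w\in\F^{(j-1)}$ have bounded energy, meaning that $E_Rw=w$ for large $R$. In $\psi^*(f)\psi(f)$, only the term $c^*(f_+)c^*(f_-)$ increases $j$. Hence $Y_1(F^{u,R})w$ equals $(\beta_u\one_{\xi\le R})\wedge w$ plus a vector in $\F^{(j-1)}\oplus\F^{(j-2)}$, where $\F^{(-1)}:=0$. By the induction hypothesis, $E_R((\beta_u\one_{\xi\le R})\wedge w)\in\mathcal T$. We replace $w$ by $e^{\tau H}w$, apply $e^{-\tau H}$, and let $R\to\infty$. This gives
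$$
\left(e^{-\tau(\xi-\xi')}\beta_u\right)\wedge w\in\mathcal T\qquad\text{for all $\tau>0$ and $u\in\R$.}
$$

It remains to show that the functions $e^{-\tau(\xi-\xi')}\beta_u$ span a dense subspace of $\F^{(1)}$. Let $v$ be orthogonal to all of them. Differentiating in $u$ and writing $\xi'=\xi-d$, we get for all $y\in\R$ and $\tau>0$
$$
\int_0^\infty e^{-\tau d}\int_0^dv(\xi,\xi-d)\Ai(y-\xi)\Ai(y-\xi+d)\,d\xi\,dd=0 .
$$
By uniqueness for the Laplace transform, for almost every $d$ the inner integral vanishes for all rational $y$, and hence for all $y$. We multiply it by $e^{\gamma y}$ and integrate over $y$. The second integral in \eqref{E:Ai} is nonzero, so $\int_0^dv(\xi,\xi-d)e^{\gamma\xi}d\xi=0$ for all $\gamma>0$. Thus $v=0$.
\end{proof}

\begin{corollary}\label{C:norm}
We have $\|S_{\G,\Delta}\|=\lim_{N\to\infty}\Pi_{\G,\Delta}(N)^{\frac1N}$.
\end{corollary}

\begin{proof}
Write $S=S_{\G,\Delta}$. Since $S\ge0$, the spectral theorem and \eqref{E:sampled} show that the limit exists and equals $\vartheta:=\lim\|S^N\Omega\|^{\frac1N}$.

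On functions of two partitions, let $\Phi_L$ be multiplication by $\Phi_\G(\frac{\lambda_1-m}\sigma,\frac{\lambda_1'-m}\sigma)$, where $\lambda'$ denotes the second partition. Set $\mathcal K_L:=\mathcal M_{\Delta/2}^{\otimes2}\,\Phi_L\,\mathcal M_{\Delta/2}^{\otimes2}$. After conjugation by $\mathcal I_L^{\otimes 2}$, these self-adjoint operators converge strongly to $S$. They also preserve positivity. So if $|f_L|\le C$, then $|\mathcal K_L^Nf_L|\le C\,\mathcal K_L^N1$ pointwise.

The norm is weakly lower semicontinuous. Hence for each $b$ in the algebraic tensor product $\mathcal B\otimes\mathcal B$ there is a constant $C$ with
$$
\|S^Nb\|\le C\|S^N\Omega\|\qquad\text{for all }N .
$$
So the spectral measure of $b$ is supported in $[0,\vartheta]$. These $b$ are dense by Proposition \ref{P:dense}, and therefore $\|S\|=\vartheta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:spectral}]
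We have $\Pi_0(N\Delta)\le\Pi_{\G,\Delta}(N)\le\|S_{\G,\Delta}\|^N$. So $\kappa$ is at least the supremum.

For the reverse inequality we pass from sampled times to all times. Let $\delta>0$, $D\in\delta\N$ and $\G:=\delta\Z\cap[-D,D]$. Let $\frac1\Delta$ and $T$ be positive integers, and let $i$ run over $0\le i<\frac T\Delta$. Let $\varepsilon_\Delta$ be the probability that $\A$ varies by more than $\delta$ on some subinterval of $[0,1]$ of length $\Delta$. We take $\Delta$ so small that $\varepsilon_\Delta<\rho_D$.

We claim that for any numbers $z_i\ge-D$,
\begin{equation}\label{E:upgrade}
\PP\left(\A\le z_i+\delta\text{ on }[i\Delta,(i+1)\Delta]\text{ for all }i\right)\ge\left(1-\frac{\varepsilon_\Delta}{\rho_D}\right)^T\PP\left(\A(i\Delta)\le z_i\text{ for all }i\right).
\end{equation}
To see this, let $f$ equal $z_i$ at $i\Delta$ and $\infty$ elsewhere. Let $\tilde f$ equal $z_i$ at $i\Delta$ and $z_i+\delta$ on $(i\Delta,(i+1)\Delta)$. For a block $I=[k,k+1)$, let $f_I$ and $\tilde f_I$ agree with $f$ and $\tilde f$ on $I$, and equal $\infty$ off $I$. We replace $f$ by $\tilde f$ one block at a time. If the current barrier $g$ equals $f$ on $I$, then the next barrier is $g\wedge\tilde f_I$, and $g\vee\tilde f_I=f_I$. So \eqref{E:AD} gives
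$$
\frac{\PP(\A\le g\wedge\tilde f_I)}{\PP(\A\le g)}\ge\frac{\PP(\A\le\tilde f_I)}{\PP(\A\le f_I)}\ge1-\frac{\varepsilon_\Delta}{\rho_D}.
$$
This proves \eqref{E:upgrade}. In the same way, \eqref{E:upgrade} holds for $-\A$.

Let $c_D:=\PP(\A\ge-D\text{ and }\A'\le D\text{ on }[0,1])$. If $\Phi_\G(y,y')=1$, $y\ge-D$ and $y'\le D$, then $y\ge y'-\delta$. So by positive correlation, with probability at least $c_D^T\,\Pi_{\G,\Delta}(\frac T\Delta)$ we have
$$
\A'(i\Delta)\le D\quad\text{and}\quad\A(i\Delta)\ge\max\{\A'(i\Delta)-\delta,-D\}\qquad\text{for all }i .
$$
We condition on $\A'$ and apply \eqref{E:upgrade} to $-\A$. At the cost of a factor $(1-\frac{\varepsilon_\Delta}{\rho_D})^T$, we obtain the event that
$$
z_i:=2\delta+\min_{[i\Delta,(i+1)\Delta]}\A\quad\text{satisfies}\quad z_i\ge-D\ \text{ and }\ \A'(i\Delta)\le z_i\qquad\text{for all }i.
$$
Next we condition on $\A$ and apply \eqref{E:upgrade} to $\A'$. At the same cost, we obtain $\A'\le\A+3\delta$ on $[0,T]$. By Lemma \ref{L:kappa} and Corollary \ref{C:norm}, it follows that
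$$
\kappa-3\delta\le\kappa(3\delta)\le-\frac1\Delta\log\|S_{\G,\Delta}\|-\log c_D-2\log\left(1-\frac{\varepsilon_\Delta}{\rho_D}\right).
$$
Choosing $\delta$ small, then $D$ large, and then $\Delta$ small proves the formula for $\kappa$.

Finally, we prove $\kappa>0$ by showing that $\|S_{\{0\},1}\|<1$. By \eqref{E:gu}, $E_1D_0E_1$ is a norm limit of operators $E_1QE_1$, where $Q$ is a polynomial in operators $c(f)$ and $c^*(f)$. After normal ordering, $Q-\langle\Omega,Q\Omega\rangle$ is a sum of monomials that begin with some $c^*(f)$ or end with some $c(f)$. We have $\|c(f)E_\varepsilon\|\le\|f\one_{[-\varepsilon,\varepsilon]}\|$, which tends to $0$ with $\varepsilon$. Hence $\|E_\varepsilon(D_0-\phi)E_\varepsilon\|\to0$, where $\phi:=\PP(\A(0)\le0)\in(0,1)$. Since $\widehat\Phi_{\{0\}}=1-D_0\otimes(1-D_0)$, we get
\begin{equation}\label{E:lowenergy}
\left\|E_\varepsilon^{\otimes2}\,\widehat\Phi_{\{0\}}\,E_\varepsilon^{\otimes2}\right\|\to1-\phi(1-\phi)<1\qquad\text{as }\varepsilon\to0 .
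\end{equation}
Suppose that $\langle v_k,S_{\{0\},1}v_k\rangle\to1$ for unit vectors $v_k$. Then $\|e^{-H/2}v_k\|\to1$. So for each $\varepsilon>0$, the vectors $v_k$, $e^{-H/2}v_k$ and $E_\varepsilon^{\otimes2}v_k$ differ by $o(1)$. The norm in \eqref{E:lowenergy} is then $1$ for every $\varepsilon$, which is a contradiction.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

We set
$$
t_-:=\lceil L^{\frac14}\rceil,\qquad t_+:=\left\lfloor\tfrac75L\log L\right\rfloor,\qquad t_*:=\lceil3L\log L\rceil .
$$
Every sequence with $L\to\infty$ and $t_-\le t\le t_+$ is admissible. So the results of Section \ref{S:Boltzmann} hold uniformly in this range. Since $x_{t_+}\sim L^{-\frac7{10}}$, formula \eqref{E:scales} gives
\begin{equation}\label{E:range}
\tau_{t_+}-\tau_{t_-}\sim BL^{\frac13},\qquad m_{t_+}\sim2L^{\frac3{10}},\qquad\sigma_{t_+}\sim L^{\frac1{10}} .
\end{equation}
A prime always refers to an independent copy of $\pi$.

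\subsection{The generating function: proof of Theorem \ref{T:gf}}
We first bound the cost of one ridge. Let $\Psi(\lambda,\lambda')$ be the probability that $a_t\ge a'_{t+1}$ for all $t\ge0$, given that $\pi$ and $\pi'$ have the main diagonals $\lambda$ and $\lambda'$. Let $\|\Psi\|$ be its norm in $L^2(\omega_0^2\otimes\omega_0^2)$.

\begin{proposition}\label{P:ridge}
We have $\log\|\Psi\|\le-(\kappa B+o(1))L^{\frac13}$.
\end{proposition}

\begin{proof}
Fix $\G$ and $\Delta$. Let $t_0:=t_-$, and let $t_{i+1}$ be the least integer with $(t_{i+1}-t_i)\sigma_{t_{i+1}}\ge2\Delta L$. Let $t_N$ be the last of these that is at most $t_+$. Since $\tau_{t_{i+1}}-\tau_{t_i}\to\Delta$ uniformly, we have $N\sim BL^{\frac13}/\Delta$.

The event that defines $\Psi$ implies that, for $1\le i\le N$,
$$
\Phi_i:=\Phi_\G\left(\frac{a_{t_i}-m_{t_i}}{\sigma_{t_i}},\ \frac{a'_{t_i+1}-m_{t_i}}{\sigma_{t_i}}\right)=1 .
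$$
View $\Phi_i$ as a multiplication operator, and let $\Phi_i^\circ:=(V_{t_i}\otimes V_{t_i+1})^*\,\Phi_i\,(V_{t_i}\otimes V_{t_i+1})$. By \eqref{E:chain} and Lemma \ref{L:diag},
$$
\|\Psi\|\le\left\|q^{\frac{t_1H_0}2}\,\Phi_1^\circ\,q^{\frac{(t_2-t_1)H_0}2}\,\Phi_2^\circ\cdots q^{\frac{(t_N-t_{N-1})H_0}2}\,\Phi_N^\circ\,\Omega\right\|.
$$
We have $H_0\ge0$ and $H_0\Omega=0$. Also, $\frac{t_{i+1}-t_i}{2L}\ge\frac\Delta{2\sigma_{t_i}}+\frac\Delta{2\sigma_{t_{i+1}}}$, because $\sigma_t$ decreases. So by Corollary \ref{C:limit},
$$
\|\Psi\|\le\prod_{i=1}^N\left\|e^{-\frac{\Delta H_0}{2\sigma_{t_i}}}\,\Phi_i^\circ\,e^{-\frac{\Delta H_0}{2\sigma_{t_i}}}\right\|\le\left(\|S_{\G,\Delta}\|+o(1)\right)^N .
$$
The claim now follows from Theorem \ref{T:spectral}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{T:gf}]
Let $\varrho(x,y):=(-y,x)$. The four rotations of the quadrant $\{x\ge1,\ y\ge0\}$ partition $\Z^2\setminus\{0\}$. So an array $h$ is determined by its peak and the four plane partitions
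\begin{equation}\label{E:pinwheel}
\pi^k_{i,j}:=h\left(\varrho^k(j,i-1)\right),\qquad k\in\Z/4\Z .
\end{equation}
We have $a^k_t=h(\varrho^k(t+1,0))$ and $b^{k-1}_{t+1}=h(\varrho^k(t+1,-1))$. Hence $a^k_t\ge b^{k-1}_{t+1}$ for all $k$ and $t$.

Now let the $\pi^k$ be independent with law $\Q$, and let $\Psi_k$ be $\Psi$ evaluated at the main diagonals of $\pi^k$ and $\pi^{k-1}$. Given the four main diagonals, the eight halves are independent. Moreover, $\Psi_k$ and $\Psi_{k+2}$ are independent. By Cauchy--Schwarz,
$$
\frac{(1-q)U_2(q)}{M(q)^4}\le\EE(\Psi_1\Psi_2\Psi_3\Psi_4)\le\EE\left(\Psi_1^2\Psi_3^2\right)^{\frac12}\EE\left(\Psi_2^2\Psi_4^2\right)^{\frac12}=\|\Psi\|^4 .
$$
Proposition \ref{P:ridge} finishes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T:gf}]
Here we cut the plane differently, so that all constraints are monotone in the same sense. For $t\ge1$ let
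$$
g_t:=t_*\one_{t\le t_-}+\big\lceil3L^{\frac3{10}}\big\rceil\one_{t\le t_*}.
$$
This sequence is nonincreasing, and $|g|:=\sum_tg_t=o(L^{\frac43})$. Let $\pi^1,\dots,\pi^4$ be independent with law $\Q$. Let $\mathcal E$ be the event that, for all $t\ge1$,
\begin{equation}\label{E:event}
a^1_t+g_t\ge a^4_{t-1},\qquad b^1_t+g_t\ge b^2_{t-1},\qquad a^3_t+g_t\ge a^2_{t-1},\qquad b^3_t+g_t\ge b^4_{t-1}.
\end{equation}

On $\mathcal E$ we build an array as follows. For $x,y\ge0$, not both zero, put $\pi^1_{y+1,x+1}$ at $(x,y)$ and $\pi^3_{y+1,x+1}$ at $(-x,-y)$. For $x,y\ge1$, put $\pi^2_{y,x}$ at $(-x,y)$ and $\pi^4_{y,x}$ at $(x,-y)$. Add $g_t$ at the four points $(\pm t,0)$ and $(0,\pm t)$. Let the peak be $\pi^1_{1,1}+\pi^3_{1,1}+g_1$.

By \eqref{E:event}, the result is a unimodal array. Its size is at most $\sum_k|\pi^k|+5|g|$. The construction is injective if we also require $\pi^3_{1,1}=\max\{\pi^3_{1,2},\pi^3_{2,1}\}$. Given all other entries, this requirement has probability $1-q$, and $\mathcal E$ does not involve $\pi^3_{1,1}$. Hence
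\begin{equation}\label{E:lower}
U_2(q)\ge(1-q)q^{5|g|}M(q)^4\,\Q(\mathcal E)=M(q)^4\,\Q(\mathcal E)\,e^{o(L^{1/3})}.
\end{equation}

Fix $T,\delta>0$. Let $r_0:=t_-$, and let $r_{i+1}$ be the largest integer with $\tau_{r_{i+1}}\le\tau_{r_i}+T$. By \eqref{E:range}, $(B/T+o(1))L^{\frac13}$ of the windows $(r_i,r_{i+1}]$ cover $(t_-,t_+]$. The first condition in \eqref{E:event} holds for all $t$ if the following events occur.
\begin{enumerate}
\item For each window, $a^1_t\ge a^4_{t-1}$ for all $t$ in that window.
\item We have $a^4_0\le t_*$, $a^4_{t_+}\le3L^{\frac3{10}}$ and $a^4_{t_*}=0$.
\end{enumerate}
Recall that $m_{t-1}-m_t=o(\sigma_t)$. So by Proposition \ref{P:Airy}, the event for one window has probability at least $\Pi_{-\delta}(T)-o(1)$, uniformly in the window. The event (2) has probability $1-o(1)$, by \eqref{E:height}, \eqref{E:range} and Proposition \ref{P:Airy}.

The other three conditions in \eqref{E:event} are treated in the same way. In terms of the matrices of Lemma \ref{L:RSK}, all of these events are increasing in $w^1,w^3$ and decreasing in $w^2,w^4$. Harris's inequality gives
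$$
\liminf_{L\to\infty}L^{-\frac13}\log\Q(\mathcal E)\ge\frac{4B}T\log\Pi_{-\delta}(T).
$$
We let $T\to\infty$ and then $\delta\to0$. By Lemma \ref{L:kappa} the right side tends to $-4\kappa B$, and \eqref{E:lower} finishes the proof.
\end{proof}

\subsection{The coefficients: proof of Theorem \ref{T:main}}
Theorem \ref{T:gf} locates the typical size of an array only to within about $L^{\frac{13}6}$. Bridging this gap by the monotonicity of $u_2$ would cost a factor of about $\exp(L^{\frac76})$, which is far too much. We use a recurrence inequality instead, in the spirit of the elementary method of Erd\H{o}s \cite{E}.

Let $d_2(k):=\sum_{d\mid k}d^2$. Let $r(h)$ be the sum of the entries of $h$ on the two axes.

\begin{lemma}\label{L:rec}
For all $N\ge1$,
$$
\sum_{k=1}^Nd_2(k)u_2(N-k)\le\frac14\sum_{|h|=N}\left(N+3r(h)\right).
$$
\end{lemma}

\begin{proof}
Let $\pi(h)$ be the plane partition in the closed quadrant $x,y\ge0$, and let $w(h)$ be its matrix. By Lemma \ref{L:RSK}, increasing $w_{i,j}$ by $l$ does not lower any entry on the axes, so it produces another unimodal array. Hence at least $u_2(N-l(i+j-1))$ arrays of size $N$ have $w_{i,j}\ge l$. There are $d$ pairs $(i,j)$ with $i+j-1=d$, and therefore
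$$
\sum_{|h|=N}|\pi(h)|=\sum_{i,j,l\ge1}(i+j-1)\,\#\{h:\ |h|=N,\ w_{i,j}(h)\ge l\}\ge\sum_{k=1}^Nd_2(k)u_2(N-k).
$$
The sizes of the four closed quadrants of $h$ add up to at most $N+3r(h)$. The claim follows by rotational symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Define $L$ by $n=8\zeta(3)L^3$, and let $c:=4\kappa B$. We must show that
$$
\log u_2(n)=12\zeta(3)L^2-(c+o(1))L^{\frac13}.
$$
For fixed $\eta\ge0$ let $z_\eta:=\frac1L+\eta L^{-\frac{11}6}$. Theorem \ref{T:gf} and \eqref{E:MP} give
\begin{equation}\label{E:tilt}
\log U_2(e^{-z_\eta})+z_\eta n=12\zeta(3)L^2+\left(12\zeta(3)\eta^2-c+o(1)\right)L^{\frac13}.
\end{equation}
The case $\eta=0$ proves the upper bound.

For the lower bound, fix $0<\eta<\frac1{36\zeta(3)}$. We first find one large coefficient near $n$. By \eqref{E:tilt},
\begin{align*}
\sum_{N>n}u_2(N)e^{-z_\eta N}&\le e^{-(z_\eta-z_0)n}U_2(e^{-z_0})=U_2(e^{-z_\eta})\,e^{(-12\zeta(3)\eta^2+o(1))L^{1/3}},\\
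\sum_{N<n-L^{13/6}}u_2(N)e^{-z_\eta N}&\le e^{(z_{2\eta}-z_\eta)(n-L^{13/6})}U_2(e^{-z_{2\eta}})=U_2(e^{-z_\eta})\,e^{(36\zeta(3)\eta^2-\eta+o(1))L^{1/3}}.
\end{align*}
Both sums are $o(U_2(e^{-z_\eta}))$. So some $n_0\in[n-L^{\frac{13}6},n]$ satisfies $u_2(n_0)e^{-z_\eta n_0}\ge U_2(e^{-z_\eta})/n$. Using \eqref{E:tilt} again,
\begin{equation}\label{E:n0}
\log u_2(n_0)\ge4\zeta(3)L^2+\frac{n_0}L-(c+\eta+o(1))L^{\frac13}.
\end{equation}

Let $z:=\frac1L-L^{-\frac{15}8}$ and $v(N):=u_2(n_0)\exp(z(N-n_0)-L^{\frac15})$. Since $\frac{13}6-\frac{15}8<\frac13$, inequality \eqref{E:n0} gives, uniformly for $n_0\le N\le n$,
\begin{equation}\label{E:v}
\log v(N)\ge4\zeta(3)L^2+\frac NL-(c+\eta+o(1))L^{\frac13}.
\end{equation}
We claim that $u_2(N)\ge v(N)$ in this range if $n$ is large. Taking $N=n$ and then letting $\eta\to0$ proves the theorem.

We need two estimates. First, let $u^\sharp(N)$ be the number of arrays of size $N$ with $r(h)>L^{\frac{21}{10}}$. Splitting an array into four open quadrants, four ridges and the peak gives
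$$
\sum_hq^{|h|-\frac{r(h)}2}\le\frac{M(q)^4P(q^{\frac12})^4}{1-q^{\frac12}}=e^{4\zeta(3)L^2+O(L)} .
$$
So $\log u^\sharp(N)\le4\zeta(3)L^2+\frac NL-\frac12L^{\frac{11}{10}}+O(L)$. By \eqref{E:v}, we get $Nu^\sharp(N)\le v(N)$. Second,
$$
\Sigma:=\sum_{k\le L^{6/5}}d_2(k)e^{-zk}=\frac{2\zeta(3)}{z^3}+O(L^2)\ge\frac n4+6\zeta(3)L^{\frac{17}8}+O(L^2)\ge\frac{n+3L^{\frac{21}{10}}}4+1 .
$$

We now prove the claim by induction on $N$. Raising the peak shows that $u_2$ is nondecreasing. So for $N\le n_0+L^{\frac65}$ we have $u_2(N)\ge u_2(n_0)\ge v(N)$. For larger $N$, Lemma \ref{L:rec} and the induction hypothesis give
$$
\Sigma\,v(N)\le\frac{N+3L^{\frac{21}{10}}}4\,u_2(N)+Nu^\sharp(N)\le(\Sigma-1)u_2(N)+v(N).
$$
Hence $u_2(N)\ge v(N)$.
\end{proof}

\subsection{The size of the exponent: proof of Theorem \ref{T:kappa}}
Existence is Lemma \ref{L:kappa}, and positivity is part of Theorem \ref{T:spectral}. It remains to prove the upper bound.

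Regard the first row $a$ as a partition, and let $\mu$ be its law. Removing the first row of a plane partition shows that $\mu(\alpha)=q^{|\alpha|}\Q(a'\le\alpha)$. Let $\nu(\alpha):=q^{|\alpha|/2}/P(q^{\frac12})$, which is a probability measure on $\mathcal P$. By Jensen's inequality, and since $\EE\log\frac{\mu(a)}{\nu(a)}\ge0$,
\begin{equation}\label{E:Jensen}
\log\Q(a'\le a)=\log\EE\left(q^{-|a|}\mu(a)\right)\ge\frac{\EE|a|}{2L}-\log P\big(q^{\frac12}\big)\ge\frac1{2L}\sum_{t\ge1}(\EE a_t-m_t).
\end{equation}
The sum of $\frac{m_t}{2L}$ over $t\notin[t_-,t_+]$ is $O(L^{\frac3{10}})$.

Now let $t_-\le t\le t_+$. The probability that $\ell$ is a particle of $\lambda^t$ is $\sum_{j>\ell}J_j(t)^2$. This decreases in $\ell$, and by Lemma \ref{L:J} it is at least $c_1/\sigma_t$ for $\ell\le m_t$, with a constant $c_1>0$. Particle counts are sums of independent Bernoulli variables, so
$$
\Q(a_t\le m_t-u\sigma_t)\le e^{-\EE N_{-u}}=O(e^{-c_1u})\qquad\text{for }u\ge0 .
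$$
Together with Proposition \ref{P:Airy} and Fatou's lemma, this gives $\EE a_t\ge m_t+(\EE\A(0)+o(1))\sigma_t$ uniformly. So the right side of \eqref{E:Jensen} is at least $(B\,\EE\A(0)+o(1))L^{\frac13}$.

On the other hand, $a'\le a$ implies $a'_{t+1}\le a_t$ for all $t$. Hence $\Q(a'\le a)\le\EE\Psi\le\|\Psi\|$. Proposition \ref{P:ridge} now gives $\kappa\le-\EE\A(0)$. \qed

\subsection{The limit shape: proof of Corollary \ref{C:shape}}
An array of size $n$ is determined by the quadruple \eqref{E:pinwheel}, whose total size is at most $n$. So by Theorem \ref{T:main}, every set $\mathcal S$ of quadruples of plane partitions satisfies
\begin{equation}\label{E:transfer}
\mathbf P_n\left((\pi^1,\dots,\pi^4)\in\mathcal S\right)\le\frac{M(q)^4\,\Q(\mathcal S)}{u_2(n)q^n}=e^{O(n^{1/9})}\,\Q(\mathcal S).
\end{equation}
By symmetry it therefore suffices to prove the following. If $i\sim xL$ and $j\sim yL$ with $x,y>0$, and $h_0:=h_\infty(x,y)$, then $\Q(|\pi_{i,j}-h_0L|>\varepsilon L)\le e^{-c_2L}$ for some $c_2>0$.

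We may assume that $t:=j-i\ge0$, so that $\pi_{i,j}=\lambda^t_i$. Let $N$ be the number of $k$ with $\lambda^t_k-k\ge(h_0+\varepsilon)L-i$. If $\eta>0$ is small, then \eqref{E:shape} and the continuity of $h_\infty$ give $\lambda^t_{i-\lfloor\eta L\rfloor}\le(h_0+\frac\varepsilon2)L$ with probability $1-o(1)$. For $\eta<\frac\varepsilon2$ this implies $N<i-\lfloor\eta L\rfloor$.

Since $N$ is a sum of independent Bernoulli variables, its variance is at most its mean. Hence $\EE N\le i-\eta L+O(\sqrt L)$. Chernoff's inequality now gives
$$
\Q\left(\pi_{i,j}\ge(h_0+\varepsilon)L\right)=\Q(N\ge i)\le e^{-c_3L}
$$
for some $c_3>0$. The lower deviation is treated in the same way, with the level $(h_0-\varepsilon)L-i$ and the index $i+\lfloor\eta L\rfloor$. \qed

\section{Open problems}\label{S:open}

We have characterized $\kappa$ in two ways, but we do not know a closed form for it. Theorem \ref{T:spectral} may be suitable for computing it numerically. It would also be interesting to find the order of the error term in Theorem \ref{T:main}.

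The estimate \eqref{E:transfer} loses a factor $e^{O(n^{1/9})}$, so it gives no limiting distributions. In particular, the analogue for arrays of the Gumbel law for the peak, proved in \cite{BB} for sequences, remains open. On the scale $n^{\frac19}$, we expect a ridge to look like an Airy process conditioned to stay above an independent one for all time. Constructing this process, and proving convergence to it, are natural next steps.

\end{document}
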